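\documentclass[]{article}
\usepackage[english]{babel}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb}

\newcommand{\hh}{\mathfrak{h}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Information and Local Irreversibility:\\ the Energy Needed to Revoke a Copy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a copy of information carried away by a free quantum field can be revoked. An experimenter confined to a bounded laboratory waits a time $T$ and then performs arbitrary quantum operations, keeping the mean energy of the field below $e^{\beta T}$. For scalar bosons of mass $m>0$ and $T\to\infty$, the modes with momentum $p$ can be erased if $\pi p^2/m<\beta$ and cannot be erased if $\pi p^2/m>\beta$. The best recoverable interference visibility converges to the fidelity of the records held in the latter modes. Copies carried by massless scalars or by Dirac fermions of any mass become irreversible even when the energy is unlimited. For a medium with band gaps we find a threshold that depends only on the positions of the gaps.
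\end{abstract}

\section{Introduction}

When does a copy become a fact? Copying is a unitary process, so in principle it can be run backwards. Ostrowski \cite{ostrowski} proposed that classical reality rests on two things. Information is copied to many subsystems with one set of states-symbols, and some of the copies cannot be removed by anybody nearby. He called the second property \emph{local irreversibility}.

\noindent
The first property is now the subject of general theorems \cite{bph,qr}, by which most parts of any environment learn about one and the same measurement. These theorems do not ask whether a later intervention can undo the copying, a question that goes back to Hepp and Bell \cite{hepp,bell}. The answer in \cite{ostrowski} is qualitative: an escaping photon cannot be overtaken. The results closest to this question are the following.

\begin{itemize}
\item For massless particles obeying Huygens' principle, radiation that has left commutes with all observables in the future light cone \cite{buchholz}. Fr\"ohlich and Pizzo \cite{fp} base their notion of an event on this loss of access.

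\item In a theory with a mass gap the observables of any future light cone are complete \cite{sw,bf}. By the timelike tube theorem \cite{tube,strohwitten} they are generated by the fields along the future world tube of the laboratory. By this algebraic criterion, no massive record is ever lost.

\item Danielson, Kudler-Flam, Satishchandran and Wald \cite{dksw} found the best way to reduce decoherence after radiation has crossed a horizon. They optimize over coherent states of the field, with no energy constraint.
\end{itemize}

\noindent
The cost of acting at a distance has been studied mainly for the preparation of states from the vacuum \cite{bkr,bz,blanco}; see also \cite{pachon} for time tubes in Galilean theories. We know of no earlier matching upper and lower bounds on the cost of revoking a copy.

\noindent
Can a particle slower than light really be deprived of its record? At what price? Is everything in the algebra of the laboratory available to an experimenter who must act in time order? We answer these questions for free fields, for arbitrary records and arbitrary protocols. For a massive boson of momentum $p$ the price after a delay $T$ is an energy $\exp(\pi p^2T/m\hbar)$ to leading exponential order, and the constant $\pi$ is exact (Theorem~1). For massless bosons no energy is enough, even where Huygens' principle fails. The same holds for massive fermions, although the algebra of the laboratory is then complete (Theorem~2). Theorem~3 gives the exact exponent for media with band gaps.

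\section{Revocation of copying}

\subsection{Copying into a field}

Put $\hbar=c=1$. Consider a free real scalar field of mass $m$ in $D\ge2$ space dimensions; until Section~6 we take $m>0$. The one-particle space is $\hh=L^2(\mathbb R^D,d^Dp)$, the frequency is $\omega=\sqrt{p^2+m^2}$, and $\FF=\FF(\hh)$ is the Fock space, with vacuum $\Omega$, energy $H$ and particle number $N$. We use the interaction picture. Scalar products are antilinear in the first argument, and the Weyl operators satisfy
\[
W(g)=e^{a^\dagger(g)-a(g)},\qquad W(g)W(g')=e^{-i\im\langle g,g'\rangle}W(g+g').
\]

\noindent
Let $\LL$ describe everything that the experimenter holds: the system $A$, the copies that stayed in the laboratory, and any ancillas. Copying turns the state $c_0|0\rangle_A+c_1|1\rangle_A$ into $c_0\Phi_0+c_1\Phi_1$. We allow \emph{any} orthonormal vectors $\Phi_0,\Phi_1\in\LL\otimes\FF$ whose mean field energies are at most some $E_0<\infty$. The records in the field are $\rho_i=\tr_\LL|\Phi_i\rangle\langle\Phi_i|$. For a closed complex subspace $S\subset\hh$ we have $\FF=\FF(S)\otimes\FF(S^\perp)$, and $\rho_i^S$ denotes the marginal on $\FF(S)$.

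\subsection{What can the experimenter do?}

The laboratory is the ball $\OO=\{|x|<R\}$. A vector $g\in\hh$ corresponds to the real solution of the Klein--Gordon equation
\begin{equation}\label{sol}
u_g(t,x)=(2\pi)^{-D/2}\int g(p)\,e^{ipx-i\omega t}\frac{d^Dp}{\sqrt{2\omega}}+\text{c.c.}
\end{equation}
The solution with real Cauchy data $(f_0,f_1)$ at time $t$ corresponds to
\[
\Gamma_t(f_0,f_1)=e^{i\omega t}\,\frac{\omega\tilde f_0+i\tilde f_1}{\sqrt{2\omega}},
\]
where the tilde is the unitary Fourier transform in space. One has
\begin{equation}\label{sympl}
\im\langle g,\Gamma_t(f_0,f_1)\rangle=\frac12\int\big(u_g(t,x)f_1(x)-\dot u_g(t,x)f_0(x)\big)\,d^Dx .
\end{equation}
Let $K_t$ be the real space of all $\Gamma_t(f_0,f_1)$ with real $f_0,f_1\in C_c^\infty(\OO)$, and put
\[
K_t'=\{g\in\hh:\ \im\langle g,y\rangle=0\text{ for all }y\in K_t\}.
\]
By (\ref{sympl}), $K_t'$ consists of the solutions whose Cauchy data vanish in the laboratory at time $t$.

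\noindent
An \emph{operation at time $t$} is any unitary on $\LL\otimes\FF$ that commutes with $W(g)$ for all $g\in K_t'$. We thus require only that it leaves the field outside the laboratory alone. A \emph{protocol with delay $T$} is a product $U=U_M\cdots U_1$ of operations at times $T\le t_1\le\dots\le t_M$. There is no bound on $M$ or $t_M$, and ancillas in a fixed state may be added to $\LL$. Measurements and feedback are included by keeping their outcomes in $\LL$. The protocol has \emph{energy at most $E$} if $\langle H\rangle\le E$ in every vector $U_l\cdots U_1\Phi_i$ with $0\le l\le M$ and $i=0,1$.

\noindent
Afterwards the experimenter looks for interference between the two branches. Let $\rho_i^U$ be the field marginal of $U\Phi_i$. By Uhlmann's theorem \cite{uhlmann}, the best visibility is
\begin{equation}\label{uhl}
\sup_{X\text{ on }\LL,\ \|X\|\le1}|\langle U\Phi_0,XU\Phi_1\rangle|=F(\rho_0^U,\rho_1^U),
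\qquad F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1 .
\end{equation}
We write $V(T,E)$ for the supremum of (\ref{uhl}) over all protocols with delay $T$ and energy at most $E$.\footnote{Seeing interference is a weak form of revocation, which makes upper bounds on $V$ strong. The protocols that we construct achieve more. They do not touch $A$. So if $\Phi_i=|i\rangle_A\Psi_i$, a final unitary on $\LL$ controlled by $A$ restores the original state of $A$, with its off-diagonal elements multiplied by a factor arbitrarily close to (\ref{uhl}). We do not require the field to return to the vacuum.}

\subsection{Which copies survive?}

Leaving the field alone gives the visibility $F(\rho_0,\rho_1)$. Full control of the field would give $1$. The truth lies in between, and it is described by a sphere in momentum space. For $\beta\in[0,\infty]$ split $\hh$ into slow and fast modes,
\[
\hh^{<}=L^2(\{\pi p^2/m<\beta\}),\qquad \hh^{>}=L^2(\{\pi p^2/m>\beta\}),
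\]
and let $\rho_i^{>}$ be the marginal of $\rho_i$ on the fast modes.

\begin{quote}
{\bf Theorem 1.} {\it Let $m>0$. Suppose that $E_0\le E(T)\le\infty$ and that $T^{-1}\ln E(T)\to\beta\in[0,\infty]$. Then}
\begin{equation}\label{main}
\lim_{T\to\infty}V(T,E(T))=F(\rho_0^{>},\rho_1^{>}).
\end{equation}
\end{quote}

\noindent
The threshold depends neither on the size of the laboratory nor on $D$. For $\beta=0$ the theorem says that a subexponential energy is asymptotically useless. For $\beta=\infty$ the limit is $1$. Since $V(T,\infty)$ does not increase with $T$, it follows that $V(T,\infty)=1$ for every $T$.

\vspace{0.1cm}
\noindent
{\bf Example.}\,\,{\sf
Let a bit be copied to $n$ particles, $\Phi_i=|i\rangle_A\,a^\dagger(f_i)^n\Omega/\sqrt{n!}$. Take unit wave packets $f_0,f_1$ with the same radial profile and orthogonal angular parts. Each $\rho_i^>$ is a binomial mixture of number states, and the two mixtures overlap only in the vacuum. Hence
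\[
V(T,e^{\beta T})\longrightarrow\Big(\int_{\pi p^2<m\beta}|f_0(p)|^2\,d^Dp\Big)^{n}\qquad(\beta>0).
\]
Suppose that the momenta lie between $p_1$ and $p_2$. For $\beta>\pi p_2^2/m$ any fixed number of copies can be revoked. For $\beta<\pi p_1^2/m$ a single copy already gives zero visibility. For coherent records $\Phi_i=|i\rangle_AW(g_i)\Omega$ the limit is $\exp\big(-\frac12\int_{\pi p^2>m\beta}|g_0-g_1|^2d^Dp\big)$.}
\vspace{0.1cm}

\noindent
The proof occupies Sections 3--5. We first solve a problem about signals in time, then carry it over to waves in space, and finally to quantum protocols.

\section{Spectral gaps and the delay of signals}

A source oscillating at a frequency in $(-m,m)$ does not radiate. However, causality ties the size of a signal at these frequencies to its phase at the others. A very strong component in the gap can therefore make a late source radiate as if it had acted early. The tool that makes this exact is the quenching function of Carleman, Goluzin and Krylov \cite{gk}. We let its exponent grow in proportion to $T$ and use its phase to obtain bounds in both directions.

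\noindent
With Section~6 in mind we allow several gaps. Let $\Sigma\subset\mathbb R\setminus\{0\}$ be a nonempty finite union of closed intervals of positive, possibly infinite, length, with $\Sigma=-\Sigma$. Put $G=\mathbb R\setminus\Sigma$. Let $P$ be the monic polynomial with simple zeros at the boundary points (\emph{edges}) of $\Sigma$; it is real and even. Define
\begin{equation}\label{lambda}
\lambda(\omega)=2\pi\Big(\int_G\frac{dx}{(x-\omega)^2}\Big)^{-1},\qquad\omega\in\operatorname{int}\Sigma .
\end{equation}
For the massive field $G=(-m,m)$ and $P(\omega)=\omega^2-m^2=p^2$. The integral equals $2m/p^2$, so that $\lambda=\pi p^2/m$.

\noindent
We write $\hat b(z)=\int b(t)e^{izt}dt$. The symbol $\poly(T)$ stands for $CT^C$ with $C$ independent of $T$, and $T$ is always large. A \emph{profile} is a function $s\in C_c^\infty(\operatorname{int}\Sigma)$ with $s(-\omega)=\overline{s(\omega)}$. Fix an integer $k\ge3$. We say that functions $X_T$ \emph{reproduce} $s$ if for every $n$
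\begin{equation}\label{repro}
|X_T(\omega)-s(\omega)|\le C_nT^{-1}|P(\omega)|^k(1+|\omega|)^{-n},\qquad\omega\in\Sigma .
\end{equation}

\begin{quote}
{\bf Lemma 1.} {\it Let $s$ be a profile, $\gamma>0$ and $d\ge0$.

{\rm(i)} If $\lambda<\gamma$ on the support of $s$, there are real continuous functions $j_T$, vanishing for $t\le T$, such that $\hat j_T$ reproduce $s$ and $\int|j_T|\,dt\le\poly(T)e^{\gamma T/2}$.

{\rm(ii)} If $\lambda>\gamma$ on the support of $s$, there are functions $Y_T$ that reproduce $s$, are continuous for $\im z\le0$ and holomorphic for $\im z<0$, and obey $Y_T(-\omega)=\overline{Y_T(\omega)}$. Moreover $1_GY_T\in C^2(\mathbb R)$, and for every $n$ and $l=0,1,2$}
\begin{align}
|Y_T(z)|&\le C_{n,T}(1+|z|)^{-n}e^{(T-d)|\im z|},\label{half}\\
|\partial_\omega^l(1_GY_T)(\omega)|&\le\poly(T)\,e^{-\gamma T/2}(1+|\omega|)^{-n}.\label{gap}
\end{align}
\end{quote}

\noindent
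{\bf Proof.} For $\im z>0$ put
\[
\theta(z)=\int_G\Big(\frac1{x-z}-\frac{x}{1+x^2}\Big)dx,\qquad Q(z)=\exp\Big(\frac{i\gamma T}{2\pi}\,\theta(z)\Big).
\]
The function $\im\theta$ is the Poisson integral of $\pi1_G$. The derivative $\theta'(z)=\int_G(x-z)^{-2}dx$ is rational, has simple poles at the edges and vanishes at infinity. So $Q$ extends smoothly to the real axis away from the edges, and
\[
e^{-\gamma T/2}\le|Q|\le1,\qquad|Q|=1\text{ on }\operatorname{int}\Sigma,\qquad|Q|=e^{-\gamma T/2}\text{ on }G .
\]
The symmetry of $G$ gives $Q(-\omega)=\overline{Q(\omega)}$. On the real axis, for $l\le2$,
\begin{equation}\label{edge}
|\partial_\omega^l(P^kQ^{\pm1})|\le CT^l(1+|\omega|)^C|P|^{k-l}\,|Q^{\pm1}| .
\end{equation}
As $k\ge3$, these derivatives tend to zero at the edges.

\noindent
Define a real Schwartz function $b$ by $\hat b=sQ/P^k$. Each of its Schwartz seminorms is at most $\poly(T)$. Explicitly,
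\[
b(t)=\frac1{2\pi}\int\frac{s(\omega)}{P(\omega)^k}\,e^{i\varphi(\omega)}d\omega,\qquad
\varphi=\frac{\gamma T}{2\pi}\theta(\omega)-\omega t,\qquad\varphi'=\frac{\gamma T}{\lambda(\omega)}-t .
\]
Thus $Q$ delays the frequency $\omega$ by the time $\gamma T/\lambda(\omega)$, which is longer than $T$ in case (i) and shorter in case (ii). Let $I=(-\infty,T+1]$ in case (i) and $I=[T-d-1,\infty)$ in case (ii). For $t\in I$ we have $|\varphi'|\ge c(T+|t|)$ on the compact support of $s$, with $c>0$, while the higher derivatives of $\varphi$ are $O(T)$. Repeated integration by parts gives
\begin{equation}\label{nonstat}
|\partial_t^lb(t)|\le C_{l,n}(T+|t|)^{-n},\qquad t\in I,
\end{equation}
for all $l$ and $n$. Take a smooth real $\zeta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $b_T(t)=\zeta(t-T)b(t)$ in case (i) and $b_T(t)=\zeta(T-d-t)b(t)$ in case (ii). By (\ref{nonstat}), every Schwartz seminorm of $b_T-b$, and so of $\hat b_T-\hat b$, is $O(T^{-1})$.

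\noindent
In case (i) define $j_T$ by $\hat j_T=P^kQ^{-1}\hat b_T$. It is real. On $\Sigma$ we have $\hat j_T-s=P^kQ^{-1}(\hat b_T-\hat b)$, which gives (\ref{repro}). Since $b_T$ vanishes for $t\le T$, the function $\hat j_T$ is holomorphic in the upper half-plane and bounded there by $C_{n,T}(1+|z|)^{-n}e^{-T\im z}$. Closing the contour upwards shows that $j_T(t)=0$ for $t\le T$. By (\ref{edge}), $\hat j_T\in C^2(\mathbb R)$ and
\[
(1+t^2)|j_T(t)|\le\|\hat j_T\|_{L^1}+\|\hat j_T''\|_{L^1}\le\poly(T)e^{\gamma T/2}.
\]

\noindent
In case (ii) put $Y_T(z)=P(z)^k\,\overline{Q(\bar z)}\,\hat b_T(z)$. On $\Sigma$ we have $\overline Q=Q^{-1}$, so (\ref{repro}) follows as before. The bound (\ref{half}) holds because $|Q|\le1$ and $b_T$ is a Schwartz function vanishing for $t\ge T-d$. Finally, (\ref{edge}) and the value of $|Q|$ on $G$ give $1_GY_T\in C^2$ and (\ref{gap}). \eop

\section{Physical space and the escaping modes}

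The two parts of Lemma~1 lead to two kinds of modes. We call $g\in\hh$ \emph{reachable at rate $\gamma$} if for each large $T$ there are finitely many vectors $y_l\in K_{t_l}$, with $t_l\ge T$, such that
\begin{equation}\label{reach}
\sum_ly_l\to g\quad(T\to\infty),\qquad\sum_l\|\sqrt\omega\,y_l\|\le\poly(T)e^{\gamma T/2}.
\end{equation}
We call $g$ \emph{hidden at rate $\gamma$} if there are vectors $g_T\to g$ and $C^1$ curves $e_T:[T,\infty)\to\hh$ such that $g_T-e_T(t)\in K_t'$ for all $t\ge T$, and
\begin{equation}\label{hide}
\eta_T:=\sup_{t\ge T}\|e_T(t)\|+\int_T^\infty\|\dot e_T(t)\|\,dt\le\poly(T)e^{-\gamma T/2}.
\end{equation}
One may think of $e_T(t)$ as the part of $g_T$ still present in the laboratory. Both properties are preserved by real linear combinations. The first survives an increase of $\gamma$, and the second a decrease.

\begin{quote}
{\bf Lemma 2.} {\it There is a dense complex subspace of $\hh^<$ each of whose vectors is reachable at some rate $\gamma<\beta$. There is a dense complex subspace of $\hh^>$ each of whose vectors is hidden at some rate $\gamma>\beta$. (Nothing is claimed for a space equal to $\{0\}$.)}
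\end{quote}

\noindent
{\bf Proof.} Consider the vectors
\begin{equation}\label{gen}
g(p)=(ip)^\alpha h(\omega),
\end{equation}
where $\alpha$ is a multi-index and $h\in C_c^\infty((m,\infty))$ is complex. Polynomials are dense in $L^2$ of a bounded set. So the vectors (\ref{gen}) with $h$ supported in $\{\lambda<\beta\}$ span a dense subspace of $\hh^<$, and likewise for $\hh^>$. Their real and complex spans coincide. It suffices to treat one such vector.

\smallskip\noindent
{\it Slow modes.} Choose $\gamma<\beta$ with $\lambda<\gamma$ on the support of $h$. Take a radial function $\kappa\ge0$ in $C_c^\infty(\OO)$ with support so small that $\tilde\kappa>0$ on the support of $g$. Define a profile by $s=-i\sqrt{2\omega}\,h/\tilde\kappa$ for $\omega>m$, and take $j_T$ from Lemma~1(i). Then, in $\hh$,
\[
\int_T^\infty j_T(t)\,\Gamma_t(0,\partial^\alpha\kappa)\,dt=\frac{i\,\hat j_T(\omega)(ip)^\alpha\tilde\kappa}{\sqrt{2\omega}}\longrightarrow g .
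\]
The norm $\|\sqrt\omega\,\Gamma_t(0,\partial^\alpha\kappa)\|$ is finite and independent of $t$. A sufficiently fine and long Riemann sum of the integral therefore satisfies (\ref{reach}).

\smallskip\noindent
{\it Fast modes.} Choose $\gamma>\beta$ with $\lambda>\gamma$ on the support of $h$. Let $J(z,x)$ be the average of $\cos(\sqrt{z^2-m^2}\;\mathbf n\cdot x)$ over unit vectors $\mathbf n$. This function is entire and even in $z$, and real for real $z$. The two roots $\pm w$ of $w^2=z^2-m^2$ satisfy $|w-z|\,|w+z|=m^2$, so one of them is within distance $m$ of $z$. Hence, for every multi-index $\alpha'$,
\begin{equation}\label{J}
|\partial_x^{\alpha'}J(z,x)|\le(|z|+m)^{|\alpha'|}e^{|x|(|\im z|+m)} .
\end{equation}
For a rapidly decreasing $Y$ with $Y(-\omega)=\overline{Y(\omega)}$ consider the real solution
\begin{equation}\label{uT}
u(t,x)=\frac1{2\pi}\int_\Sigma Y(\omega)\,\partial_x^\alpha J(\omega,x)\,e^{-i\omega t}d\omega .
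\end{equation}
Comparison with (\ref{sol}) in polar coordinates shows that it corresponds to $c_D(ip)^\alpha Y(\omega)\,\omega^{-1/2}|p|^{2-D}$, with a constant $c_D>0$. Define a profile by $s=h\,\omega^{1/2}|p|^{D-2}/c_D$ for $\omega>m$. Take $Y_T$ from Lemma~1(ii) with $k=D+1$ and $d=R+2$. Let $u_T$ be the solution (\ref{uT}) with $Y=Y_T$, and let $g_T$ be its vector. By (\ref{repro}),
\[
\|g_T-g\|^2\le C\int_m^\infty|Y_T-s|^2\,|p|^{2|\alpha|+2-D}d\omega\longrightarrow0 .
\]
The factor $|P|^k=|p|^{2k}$ in (\ref{repro}) takes care of the region near $p=0$.

\noindent
Now let $t\ge T$ and $|x|\le R+1$. By (\ref{half}) and (\ref{J}), the integrand of (\ref{uT}) is holomorphic and rapidly decreasing in the lower half-plane. Its integral over the whole real axis vanishes, and therefore
\begin{equation}\label{onlygap}
u_T(t,x)=-\frac1{2\pi}\int_GY_T(\omega)\,\partial_x^\alpha J(\omega,x)\,e^{-i\omega t}d\omega .
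\end{equation}
Two integrations by parts and (\ref{gap}) give, in the same region,
\begin{equation}\label{small}
|u_T|+|\dot u_T|+|\nabla u_T|\le\poly(T)\,e^{-\gamma T/2}\,t^{-2}.
\end{equation}
Fix a real $\chi\in C_c^\infty(\{|x|<R+1\})$ equal to $1$ on $\OO$, and put $e_T(t)=\Gamma_t(\chi u_T(t),\chi\dot u_T(t))$. Then $g_T-e_T(t)\in K_t'$ by (\ref{sympl}). Differentiation gives
\[
\dot e_T=\Gamma_t\big(0,(\partial_t^2-\Delta+m^2)(\chi u_T)\big)=\Gamma_t\big(0,-2\nabla\chi\cdot\nabla u_T-(\Delta\chi)u_T\big).
\]
Since $\|\Gamma_t(f_0,f_1)\|\le C(\|f_0\|_{H^1}+\|f_1\|_{L^2})$, the bound (\ref{small}) implies (\ref{hide}). \eop

\section{Local irreversibility}

\subsection{Copies that cannot be removed}

So far we have dealt with classical waves. The experimenter may use nonlinear and adaptive operations, and arbitrarily many of them. We now show that a hidden mode is protected against all of these. Below $\omega_{\min}=m$ is the lowest frequency.

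\begin{quote}
{\bf Proposition 1.} {\it Let $E(T)$ be as in Theorem~1, and let $S$ be a finite-dimensional complex space of vectors hidden at a rate $\gamma>\beta$. There are quantum channels $\mathcal R_T$ from $\FF$ to $\FF(S)$, independent of the records and of the protocol, such that
\[
\|\mathcal R_T(\rho_i^{U_T})-\rho_i^S\|_1\to0\qquad(i=0,1)
\]
for every family of protocols $U_T$ with delay $T$ and energy at most $E(T)$.}
\end{quote}

\noindent
{\bf Proof.} The Weyl relation and the bound $\|(a^\dagger(y)-a(y))\Psi\|\le2\|y\|\,\|(N+1)^{1/2}\Psi\|$ give, for a unit vector $\Psi$,
\begin{equation}\label{lip}
\|(W(y)-W(y'))\Psi\|\le\|y-y'\|\,\big(\|y'\|+2\|(N+1)^{1/2}\Psi\|\big).
\end{equation}
Let $g\in S$, with $g_T$ and $e_T$ as in (\ref{hide}). Write $U=U_T=U_M\cdots U_1$ and $\Psi_l=U_l\cdots U_1\Phi_i$. Put $y_0=y_{M+1}=g_T$ and $y_l=g_T-e_T(t_l)$ for $1\le l\le M$. Since $U_l$ commutes with $W(y_l)$, we have the telescoping identity
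\begin{equation}\label{tele}
[W(g_T),U]\,\Phi_i=\sum_{l=0}^MU_M\cdots U_{l+1}\big(W(y_{l+1})-W(y_l)\big)\Psi_l .
\end{equation}
The times $t_l$ are ordered, so $\sum_l\|y_{l+1}-y_l\|\le2\eta_T$, whatever the value of $M$. Using (\ref{lip}) and $N\le H/\omega_{\min}$ we obtain
\begin{equation}\label{comm}
\|[W(g_T),U]\,\Phi_i\|\le2\eta_T\Big(\|g_T\|+\eta_T+2\sqrt{1+E(T)/\omega_{\min}}\Big).
\end{equation}
The right side tends to zero because $\gamma>\beta$. Also $W(g_T)\to W(g)$ strongly. Hence
\begin{equation}\label{char}
\tr\rho_i^{U_T}W(g_T)\longrightarrow\tr\rho_iW(g).
\end{equation}

\noindent
Take an orthonormal basis $f_1,\dots,f_r$ of $S$. The vectors $f_1,if_1,\dots,f_r,if_r$ form a real symplectic basis. Apply the symplectic Gram--Schmidt procedure to their approximants from (\ref{hide}). Its coefficient matrix tends to the identity. We obtain real-linear maps $\iota_T:S\to\hh$ that preserve $\im\langle\cdot,\cdot\rangle$ exactly and satisfy $\iota_Tg\to g$. The same linear combinations of the curves $e_T$ obey (\ref{hide}), so (\ref{char}) holds with $g_T=\iota_Tg$.

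\noindent
By the Stone--von Neumann theorem there is a factorization $\FF\cong\FF(S)\otimes\mathcal K_T$ in which $W(\iota_Tg)$ becomes $W(g)\otimes1$. Let $\mathcal R_T$ be the partial trace over $\mathcal K_T$. Then (\ref{char}) says that the characteristic function of $\mathcal R_T(\rho_i^{U_T})$ converges pointwise to that of $\rho_i^S$. This implies convergence in trace norm, by a standard argument (cf.\ \cite{ch}). Each matrix unit of the number basis is an integral of Weyl operators against an integrable function, so all matrix elements converge by dominated convergence. Density matrices that converge in this sense to a density matrix converge in trace norm. \eop

\noindent
The whole joint state of the modes in $S$ is recovered. So the agreement between several fast copies survives along with the copies themselves. It is important that one reads the slightly corrected modes $\iota_Tg$, since an exponentially strong field could swamp the tails of the original ones.

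\subsection{Copies that can be removed}

It is not necessary to bring a slow particle back. The experimenter can encrypt it with a random displacement and keep the key in a coherent superposition. This is the quantum one-time pad \cite{amtw}, in its version for oscillators \cite{bradler}.

\begin{quote}
{\bf Proposition 2.} {\it Let $E(T)$ be as in Theorem~1, and let $S$ be a finite-dimensional complex space of vectors reachable at a rate $\gamma\in(0,\beta)$. For every $\varepsilon>0$ there is a state $\tau$ on $\FF(S)$ such that, for all large $T$, some protocol $U$ with delay $T$ and energy at most $E(T)$ gives}
\[
\|\rho_i^{U}-\tau\otimes\rho_i^{S^\perp}\|_1\le\varepsilon\qquad(i=0,1).
\]
\end{quote}

\noindent
{\bf Proof.} Let $\mu_\sigma$ be the centered isotropic Gaussian measure on $S$ of width $\sigma$, and put $\mathcal T_\sigma(X)=\int W(z)XW(z)^\dagger d\mu_\sigma(z)$. Let $\tau_\sigma$ be the image of the vacuum of $\FF(S)$ under $\mathcal T_\sigma$. As $\sigma\to\infty$, a fixed translation changes $\mu_\sigma$ by a vanishing amount in total variation. So
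\[
\|\mathcal T_\sigma(X)-(\tr X)\,\tau_\sigma\|_1\to0
\]
whenever $X$ is the projector on a coherent state of $\FF(S)$. These projectors span a dense subspace of the trace class, and $\mathcal T_\sigma$ is a contraction. The convergence therefore holds for all trace-class $X$. Approximating $\rho_i$ by finite sums of tensor products, we get $\|\mathcal T_\sigma(\rho_i)-\tau_\sigma\otimes\rho_i^{S^\perp}\|_1\to0$.

\noindent
Fix a large $\sigma$ and put $\tau=\tau_\sigma$. The map $z\mapsto W(z)\rho_iW(z)^\dagger$ is bounded and continuous in trace norm. Hence there is a probability distribution $\mu$ on a \emph{finite} subset of $S$, independent of $T$, with
\begin{equation}\label{pad}
\Big\|\sum_z\mu(z)W(z)\rho_iW(z)^\dagger-\tau\otimes\rho_i^{S^\perp}\Big\|_1\le\varepsilon/2\qquad(i=0,1).
\end{equation}

\noindent
For each $z$ in this set take vectors $y_{z,l}\in K_{t_l}$ as in (\ref{reach}). By inserting zero vectors we may use one ordered list of times for all $z$. The experimenter prepares an ancilla in the state $\sum_z\sqrt{\mu(z)}\,|z\rangle$ and at time $t_l$ applies the operation
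\[
U_l=\sum_z|z\rangle\langle z|\otimes W(y_{z,l}).
\]
The final state of the field is the mixture in (\ref{pad}) with $z$ replaced by $\sum_ly_{z,l}$, which tends to $z$. This proves the estimate for large $T$.

\noindent
It remains to bound the energy. From $a(p)W(y)=W(y)(a(p)+y(p))$ we get $\|H^{1/2}W(y)\Psi\|\le\|H^{1/2}\Psi\|+\|\sqrt\omega\,y\|$ for unit $\Psi$. At every stage the energy is thus at most
\[
\big(\sqrt{E_0}+\poly(T)e^{\gamma T/2}\big)^2,
\]
and this is below $E(T)$ for large $T$. \eop

\subsection{Proof of Theorem 1}

Let $S\subset\hh^>$ and $S'\subset\hh^<$ be finite-dimensional complex subspaces of the two dense spaces in Lemma~2. Fidelity is continuous in trace norm, does not decrease under channels, and is unchanged by a common tensor factor. Apply Proposition~1 to $S$ and a family of nearly optimal protocols, and apply Proposition~2 to $S'$. This gives
\[
F\big(\rho_0^{S'^\perp},\rho_1^{S'^\perp}\big)\le\liminf_{T\to\infty}V(T,E(T))\le\limsup_{T\to\infty}V(T,E(T))\le F(\rho_0^S,\rho_1^S).
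\]
If $\beta=0$, then $S'=\{0\}$ and the first inequality comes from the empty protocol. If $\beta=\infty$, then $S=\{0\}$ and the last inequality is trivial.

\noindent
Now let $S$ and $S'$ increase, with dense unions in $\hh^>$ and $\hh^<$. Let $\Pi$ project on the vectors having no particles outside $S\oplus S'$. Then $\Pi\to1$ strongly. For the pair $\Pi\Phi_0,\Pi\Phi_1$, the marginals on $S$, on $\hh^>$ and on $S'^\perp$ differ only by vacuum factors, so their fidelities are equal. By the variational formula (\ref{uhl}), replacing $\Phi_i$ by $\Pi\Phi_i$ changes each of these fidelities by at most $\sum_i\|\Phi_i-\Pi\Phi_i\|$. Both ends of the chain of inequalities therefore tend to $F(\rho_0^>,\rho_1^>)$. \eop

\section{Other carriers of information}

\subsection{When is no energy enough?}

The exponent $\pi p^2/m$ diverges as $m\to0$, which suggests that massless copies are safe at every energy. For the massless scalar field we keep the definitions of Section~2.

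\noindent
We also consider the free Dirac field of mass $m\ge0$ in three space dimensions. Let $h_D$ be the Dirac operator on $L^2(\mathbb R^3,\mathbb C^4)$. The smeared fields $\psi(g)$ and their adjoints act irreducibly on the Fock space $\FF$, and $\|\psi(g)\|=\|g\|$. An operation at time $t$ is any unitary on $\LL\otimes\FF$ that commutes with $\psi(g)$ whenever $e^{-ith_D}g$ vanishes in $\OO$. This includes all even operations inside the laboratory, also those involving fermionic ancillas. The quantity $V$ is defined as before.

\begin{quote}
{\bf Theorem 2.} {\it For the massless scalar field in any dimension $D\ge2$, and for the Dirac field of any mass,}
\[
\lim_{T\to\infty}V(T,\infty)=F(\rho_0,\rho_1).
\]
\end{quote}

\noindent
{\bf Proof.} The empty protocol gives the lower bound in both cases.

\noindent
For the massless scalar, repeat the construction of Lemma~1(ii) with $\Sigma=\mathbb R$, $G=\emptyset$, $Q=1$, $P(z)=z^2$ and a profile supported away from $0$. Now $b$ is a fixed Schwartz function, so (\ref{nonstat}) is immediate, and (\ref{repro}) and (\ref{half}) follow. The second part of the proof of Lemma~2 gives $g_T\to g$ for every vector (\ref{gen}). The right side of (\ref{onlygap}) is zero, so $g_T\in K_t'$ for all $t\ge T$. Thus $W(g_T)$ commutes with every protocol, and (\ref{char}) holds with no condition on the energy. The rest of Proposition~1 and the upper bound of Section~5.3 apply with $\hh^>=\hh$.

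\noindent
For the Dirac field we use Cook's method from scattering theory \cite{cook}. Take $g$ with $\tilde g\in C_c^\infty(\mathbb R^3\setminus\{0\},\mathbb C^4)$. Its group velocities are bounded away from zero. Integration by parts in $p$ shows that $e^{-ith_D}g$ is $O(t^{-n})$ on $|x|\le R+1$, for every $n$. Put $e(t)=e^{ith_D}\chi e^{-ith_D}g$, with $\chi$ as in Section~4. Then $\psi(g-e(t))$ commutes with the operations at time $t$, and
\[
\dot e(t)=ie^{ith_D}[h_D,\chi]e^{-ith_D}g .
\]
The commutator $[h_D,\chi]$ is multiplication by a bounded matrix function supported in $|x|\le R+1$. So $\|e(t)\|+\|\dot e(t)\|=O(t^{-n})$. The identity (\ref{tele}), with $\psi$ in place of $W$, now gives a bound in operator norm:
\[
\|[\psi(g),U]\|\le C_nT^{-n}\qquad\text{for every protocol with delay }T .
\]
The same bound holds for $\psi(g)^\dagger$. Such $g$ are dense, so $\sup_U\|U^\dagger XU-X\|\to0$ for every $X$ in the $C^*$-algebra $\mathcal A$ generated by the fields.

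\noindent
By Alberti's formula \cite{alberti}, $F(\rho,\sigma)^2$ is the infimum of $\tr(\rho e^X)\tr(\sigma e^{-X})$ over bounded self-adjoint $X$. Hence
\[
\limsup_{T\to\infty}V(T,\infty)^2\le\tr(\rho_0e^X)\tr(\rho_1e^{-X})
\]
for all self-adjoint $X\in\mathcal A$. By irreducibility and Kaplansky's density theorem, every bounded self-adjoint operator on $\FF$ is the strong limit of a bounded net of such $X$. The infimum of the right side is therefore $F(\rho_0,\rho_1)^2$. \eop

\noindent
For odd $D$ the massless case is essentially Huygens' principle \cite{buchholz}, but our proof does not use it. In the massive Dirac case the fields in the laboratory at times $t\ge T$ generate all operators on $\FF$.\footnote{Suppose that $e^{-ith_D}g$ vanishes in $\OO$ for $t\ge T$. For $f$ supported in $\OO$, the function $\langle f,e^{-ith_D}g\rangle$ vanishes on a half-line and is the Fourier transform of an integrable function vanishing on $(-m,m)$. It is zero for all $t$ by the F.~and M.~Riesz theorem, and then $g=0$ by Holmgren's theorem.} Nevertheless, time-ordered operations cannot remove the copy. Completeness of the algebra thus does not imply reversibility.

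\subsection{Media with band gaps}

Finally consider a bosonic medium with one-particle space $\hh=L^2(\Sigma_+,d\omega)$, where $\Sigma_+\subset(0,\infty)$ is a finite union of compact intervals of positive length. The laboratory touches it through one coordinate $q=a(v)+a^\dagger(v)$ and the velocity $\dot q$. Here $v\in\hh$ is positive almost everywhere, and $v^2$ is the spectral density. Accordingly, $K_t$ is the real span of $ie^{i\omega t}v$ and $\omega e^{i\omega t}v$. Operations, protocols and $V$ are defined as in Section~2.

\noindent
Put $\Sigma=\Sigma_+\cup(-\Sigma_+)$, and let $G$, $P$ and $\lambda$ be as in Section~3. We assume that $P^k/v\in\hh$ for some $k\ge3$. This holds, for instance, if $v$ is bounded below by a positive multiple of a power of the distance to the nearest edge.

\begin{quote}
{\bf Theorem 3.} {\it For such a medium the limit (\ref{main}) holds with $\hh^>=L^2(\{\omega\in\Sigma_+:\lambda(\omega)>\beta\})$, where $\lambda$ is given by (\ref{lambda}).}
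\end{quote}

\noindent
{\bf Proof.} The function $\lambda$ is rational and nonconstant, so $\{\lambda=\beta\}$ is finite. Thus $\hh=\hh^<\oplus\hh^>$ with $\hh^<=L^2(\{\lambda<\beta\})$. Section~5 used only Lemma~2 and $\omega_{\min}>0$, so it is enough to prove Lemma~2 for this model.

\noindent
The vectors $isv$, with $s$ a profile supported in $\{\lambda<\beta\}$, form a dense complex subspace of $\hh^<$. With $j_T$ from Lemma~1(i) we have $\int j_T(t)\,ie^{i\omega t}v\,dt=i\hat j_Tv\to isv$. Riemann sums give (\ref{reach}).

\noindent
The vectors $s/v$, with $s$ a profile supported in $\{\lambda>\beta\}$, form a dense complex subspace of $\hh^>$. Indeed, if $y\in\hh^>$ is orthogonal to all of them, the locally integrable function $y/v$ vanishes. Take $Y_T$ from Lemma~1(ii) with $d=1$, and put $g_T=Y_T/v$. Then $g_T\to s/v$ by (\ref{repro}). For $t\ge T$, closing the contour downwards gives
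\[
c(t):=\re\langle e^{i\omega t}v,g_T\rangle=\frac12\int_\Sigma Y_Te^{-i\omega t}d\omega=-\frac12\int_GY_Te^{-i\omega t}d\omega .
\]
By (\ref{gap}), the functions $c$, $\dot c$ and $\ddot c$ are bounded by $\poly(T)e^{-\gamma T/2}t^{-2}$. Moreover $\im\langle ie^{i\omega t}v,g_T\rangle=-c$ and $\im\langle\omega e^{i\omega t}v,g_T\rangle=\dot c$. The curve
\[
e_T(t)=\Big(\frac{c(t)}{\langle v,v\rangle}+\frac{i\,\dot c(t)}{\langle v,\omega v\rangle}\Big)e^{i\omega t}v
\]
has the same two pairings. So $g_T-e_T(t)\in K_t'$, and (\ref{hide}) holds. \eop

\noindent
{\bf Example.}\,\,{\sf
Let the laboratory hold the end site of a uniform semi-infinite chain of pinned oscillators with band $[\omega_-,\omega_+]$. Then
\[
\frac{2\pi}{\lambda(\omega)}=\frac{\omega_+-\omega_-}{(\omega-\omega_-)(\omega_+-\omega)}-\frac{\omega_+-\omega_-}{(\omega+\omega_-)(\omega+\omega_+)} .
\]
The exponent vanishes at both band edges, where the phonons are slow.}

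\section{Summary}

We have turned local irreversibility into a quantitative statement. For massive free bosons we found which part of a record can be erased with a given exponential energy, and we showed that no protocol erases more. Random displacements with a coherently stored key are asymptotically optimal. In the usual units the result reads:

\begin{quote}
{\it
After a long delay $T$, revoking a copy carried by a free scalar boson of mass $m$ and momentum $p$ takes a field energy $\exp(\pi p^2T/m\hbar)$, to leading exponential order.
}
\end{quote}

\noindent
Motion at the speed of light is thus not necessary for irreversibility. Free fermions provide it at any mass, and massive bosons provide it against every experimenter with subexponential energy.

\noindent
The results concern free carriers, a laboratory that stays in place, and the limit of long delays with the record fixed. Only the energy of the field is counted. The impossibility statements therefore remain true if the apparatus is also charged for its energy, but we have not estimated the cost of the final processing inside the laboratory. For interacting carriers, which may be overtaken and scattered back, the question remains open.

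\end{document}
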